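\documentclass[letterpaper,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\mc}{mc}

\title{Approximating the capacity of codes that avoid forbidden difference patterns is NEXP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of a finite set of forbidden difference patterns is the highest rate of binary codes in which no difference of two codewords contains one of the patterns. Moision, Orlitsky and Siegel, and later Blondel, Jungers and Protasov, asked whether it can be computed in polynomial time. We show, with no complexity assumption, that it cannot even be approximated within $1/k$ in time polynomial in $k$ and in the size of the set: this problem is NEXP-complete. We then consider fixed accuracy and prove that, for every $\varepsilon>0$, it is NP-hard to distinguish capacity at most $\varepsilon$ from capacity at least $1-\varepsilon$. Unless P${}={}$NP, no polynomial time algorithm therefore has a smaller worst-case error than the one that always answers $1/2$. Finally, although positivity of the capacity can be tested in polynomial time, we show that approximating it within a fixed power of the input size is NP-hard. All the results hold for explicitly listed patterns over $\{-,0,+\}$.
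\end{abstract}

\section{Introduction}

In some magnetic recording channels, the probability of mistaking one recorded word for another is governed by their difference, and a few difference patterns cause most of the errors. It is natural to record only words from a code in which these patterns never arise, and to ask how much rate this costs.

The difference $u-v$ of two words $u,v\in\{0,1\}^n$ is taken coordinatewise in the integers, and is written over the alphabet $\{-,0,+\}$. Let $D$ be a finite set of words over this alphabet, called \emph{patterns}. A code $C\subseteq\{0,1\}^n$ \emph{avoids} $D$ if no pattern occurs, as a block of consecutive symbols, in a difference of two words of $C$. If $\delta_n(D)$ is the largest size of such a code, the \emph{capacity} of $D$ is
$$\capa(D)=\lim_{n\to\infty}\frac{\log\delta_n(D)}{n}\in[0,1].$$
Logarithms are in base two. For example, setting the last two bits of every group of four to zero gives codes that avoid $\{+0+,\,+0-\}$, so this set has capacity at least $1/2$.

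This quantity was introduced by Moision, Orlitsky and Siegel \cite{MOS}. They showed that $2^{\capa(D)}$ is the joint spectral radius of a set $\Sigma(D)$ of binary matrices, whose dimension is exponential in the length of the patterns. Blondel, Jungers and Protasov \cite{BJP} proved bounds from which the capacity can be approximated to any accuracy, and gave a polynomial time test of whether it is positive. They also proved that positivity becomes NP-hard if the patterns may use a symbol $\pm$, which lets one pattern stand for exponentially many. The question that motivated their work, and that they trace to \cite{MOS}, is whether the capacity of patterns over $\{-,0,+\}$ can be computed in polynomial time. They left it open; see also the monograph \cite{Jungers}. Invariant polytope methods \cite{GP} have since given exact capacities for a number of short patterns \cite{Mejstrik}, but we know of no published hardness result for this alphabet. The negative results on the joint spectral radius of general matrices \cite{TB,BT} do not apply directly, because the sets $\Sigma(D)$ have a special form.

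A code designer needs the capacity only approximately, and this paper is about the complexity of approximating it. We prove three results.

We first determine this complexity when the accuracy is part of the input. Approximating $\capa(D)$ within $1/k$, with $k$ written in unary, is complete for nondeterministic exponential time (Theorem \ref{th-nexp}). The answer to the question above is therefore negative, whether or not P${}={}$NP. The bounds of \cite{BJP} place the problem in NEXP, so they already give the right complexity class.

We next fix the accuracy. For every $\varepsilon>0$, it is NP-hard to distinguish $\capa(D)\le\varepsilon$ from $\capa(D)\ge1-\varepsilon$ (Theorem \ref{th-gap}). Thus it is hard to tell a constraint that costs almost nothing from one that costs almost everything.

Lastly, we consider relative error. The positivity test of \cite{BJP} yields an approximation within a factor linear in the input size. We show that, unless P${}={}$NP, some fixed power of the input size is unavoidable (Theorem \ref{th-ratio}).

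The number $\delta_n(D)$ is the independence number of an exponentially large graph. Independent set problems are known to be NEXP-complete for graphs described by circuits \cite{PY} or by decision diagrams \cite{FKVV}, and NP-hard for explicitly given Cayley graphs \cite{CGV,GR}. Aharonov and Irani \cite{AI} prove NEXP-hardness of approximation for translation invariant constraints on a grid, with a relative gap that is exponentially small in the input size. Here we need an inverse polynomial gap, and we need it from constraints that see neither the position of a symbol nor the bits on which two words agree. Our reductions start from the theorems on probabilistically checkable proofs \cite{BFL,AS,ALMSS,Raz}. From that area we also borrow the random self-reduction of \cite{BF}, the graph of local assignments of \cite{FGLSS}, the concatenation of games with expanders of \cite{Moshkovitz,BSVV}, and the amplification by expander walks of \cite{AFWZ}.

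\section{Capacity and its approximation}

We write $[n]=\{1,\dots,n\}$. We assume that every pattern has a nonzero symbol. The total length of the patterns of $D$ is denoted by $M$ and their maximal length by $m$. By \cite[Theorem 1 and Corollary 1]{BJP},
\begin{equation}\label{eq-bjp}
\capa(D)\le\frac{\log\delta_n(D)}{n}\le\capa(D)+\frac{2m}{n},
\end{equation}
where the first inequality holds for all $n$ and the second for $n\ge2m$.

An instance of the problem \textsc{Capacity} consists of a set $D$ and integers $1\le c\le k$, written in unary. It is a yes-instance if $\capa(D)\ge c/k$ and a no-instance if $\capa(D)\le(c-1)/k$. An algorithm may answer arbitrarily on other instances, and a reduction may not produce them. An approximation of the capacity within $1/(3k)$ solves this problem. Conversely, solving it for $c=1,\dots,k$ gives the capacity within $1/k$.

\begin{prop}\label{prop-in}
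\textsc{Capacity} is in NEXP.
\end{prop}
\begin{proof}
Let $n=4mk$. Guess $2^{4mc}$ distinct words of length $n$ and check that they avoid $D$. By (\ref{eq-bjp}), $\log\delta_n\ge4mc$ for a yes-instance and $\log\delta_n\le4mc-2m$ for a no-instance.
\end{proof}

\section{Upper and lower bounds}

This section provides two tools for bounding the size of a code. The first shows that patterns can simulate constraints tied to fixed positions.

A \emph{block constraint} of length $K$ is a set $F$ of pairs $(i,f)$, where $f$ is a word over $\{-,0,+\}$ with a nonzero symbol and $1\le i\le K-|f|+1$. A set $B\subseteq\{0,1\}^K$ \emph{avoids} $F$ if, for every $(i,f)\in F$, no difference of two of its words contains $f$ starting at position $i$. Let $\alpha(F)$ be the largest size of such a set.

\begin{prop}\label{prop-block}
Let $F$ be a block constraint of length $K$, let $U\ge1$ be an integer and let $P=K(K+3)/2$. In time polynomial in $K$, $U$ and $|F|$ one can construct a set $D$ with
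$$\log\alpha(F)\le P\capa(D)\le\log\alpha(F)+1/U.$$
\end{prop}
\begin{proof}
For a word $z$ of length $K$, let
$$E(z)=z_1\,0\,z_2^2\,0\,z_3^3\,0\cdots z_K^K\,0,$$
where exponents denote repetition. This word has length $P$, and $E(z)-E(z')=E(z-z')$. Let $p_j$ be the position at which $z_j^j$ starts. Put $H=3PU$ and $n=HP$. The set $D$ consists of the following patterns:
\begin{enumerate}
\item[(a)] $+-$, $-+$, $+^{K+1}$ and $-^{K+1}$;
\item[(b)] $0\,s^i\,0^g\,t^j\,0$ for all $s,t\in\{+,-\}$, $i,j\in[K]$ and $g\in[n]$ such that $i+g\not\equiv p_j-p_i\pmod P$;
\item[(c)] $0\,f_1^i\,0\,f_2^{i+1}\,0\cdots f_l^{i+l-1}\,0$ for all $(i,f_1\cdots f_l)\in F$.
\end{enumerate}
By a \emph{run} we mean a maximal block of nonzero symbols.

For the lower bound, let $B$ avoid $F$ and consider all concatenations of $h$ words $E(z)$ with $z\in B$. In a difference of two of them, every run has constant sign, has some length $j\le K$, and starts at a position congruent to $p_j$ modulo $P$. So (a) and (b) are avoided. A pattern of type (c) contains a whole run. Any occurrence of it is therefore aligned with one of the blocks $E(z-z')$, and gives an occurrence of $f$ at position $i$ of $z-z'$. This is impossible, and so $\delta_{hP}\ge\alpha(F)^h$ for all $h$.

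For the upper bound, take an optimal code of length $n$. Keep at least a quarter of its words, all with the same first bit and the same last bit, and fix one of them, $u_0$. For every remaining $u$, the runs of $u-u_0$ are flanked by zeros. By (a), they have constant sign and length at most $K$. By (b), applied to consecutive runs, there is a residue $\varphi(u)$ modulo $P$ such that every run of length $j$ starts at a position congruent to $\varphi(u)+p_j$. Let $C'$ consist of the words with the most frequent residue $\varphi$. Then $|C'|\ge\delta_n/(4P)$.

Consider the $H-1$ intervals $\{c+1,\dots,c+P\}$ with $c\equiv\varphi$ and $1\le c\le n-P$. They cover all but $P$ positions. Fix one of them, and let $w(u)\in\{0,1\}^K$ list the bits of $u$ at $c+p_1,\dots,c+p_K$. For $u\in C'$, the word $u-u_0$ reads $0\,E(w(u)-w(u_0))$ on the positions $c,\dots,c+P$. Hence $w(u)$ determines $u$ on the interval, and for $u,v\in C'$ the word $u-v$ reads $0\,E(w(u)-w(v))$ on these positions. By (c), the set $\{w(u):u\in C'\}$ avoids $F$. Consequently
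$$\delta_n\le4P\,2^P\alpha(F)^{H-1}\le2^{3P}\alpha(F)^H,$$
and the first inequality in (\ref{eq-bjp}) finishes the proof.
\end{proof}

The second tool finds many differences with a long gap of zeros in any large code. Let $u$ be a word of a code $C$. A position $t$ is \emph{forward branching} for $u$ if some word of $C$ agrees with $u$ before $t$ and differs from it at $t$. It is \emph{backward branching} if some word of $C$ agrees with $u$ after $t$ and differs from it at $t$. We call such a word a \emph{witness}.

\begin{prop}\label{prop-branch}
Let $C$ be a binary code and let $g\ge0$.
\begin{enumerate}
\item[(i)] At most $2^g$ words of $C$ have at most $g$ forward branching positions.
\item[(ii)] Suppose that $C$ has length $2n$, that its words have at most $\delta$ different left halves and at most $\delta$ different right halves, and that $|C|>2^{g+1}\delta$. Then some $u\in C$ has a set $S$ of more than $g$ backward branching positions in the left half, and a set $T$ of more than $g$ forward branching positions in the right half.
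\item[(iii)] In that case there are words $x_s$ of length $s$ ending with a nonzero symbol, and words $y_t$ beginning with a nonzero symbol, such that $x_s\,0^{t-s-1}\,y_t$ is a difference of two words of $C$ for all $s\in S$ and $t\in T$.
\end{enumerate}
\end{prop}
\begin{proof}
Generate a word of $C$ from left to right, tossing a fair coin whenever both continuations are prefixes of codewords. A word with at most $g$ forward branching positions is obtained with probability at least $2^{-g}$. This proves (i).

Apply (i) to each subcode with a fixed left half. It follows that at most $2^g\delta$ words have at most $g$ forward branching positions in the right half. The mirror statement holds for the left half, and (ii) follows.

For (iii), choose a witness $w^s$ for each $s\in S$ and a witness $v^t$ for each $t\in T$. Then $w^s-v^t=(w^s-u)+(u-v^t)$. The first summand has its last nonzero symbol at $s$, and the second has its first nonzero symbol at $t$.
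\end{proof}

\section{Approximating the capacity is NEXP-complete}

\begin{theo}\label{th-nexp}
\textsc{Capacity} is NEXP-complete under polynomial time many-one reductions.
\end{theo}

We start from the theorem of Babai, Fortnow and Lund \cite{BFL}, in its nonadaptive oracle form \cite[Ch.~11]{AB}. Let $\mathcal L\in{}$NEXP. From an input one can compute, in polynomial time, Boolean circuits $Q_1,\dots,Q_q:\{0,1\}^r\to\{0,1\}^\ell$ and $V:\{0,1\}^{r+q}\to\{0,1\}$ with the following property. Say that a function $\pi:\{0,1\}^\ell\to\{0,1\}$ \emph{passes} $z\in\{0,1\}^r$ if
$$V\bigl(z,\pi(Q_1(z)),\dots,\pi(Q_q(z))\bigr)=1.$$
If the input is in $\mathcal L$, some $\pi$ passes every $z$. If it is not, every $\pi$ passes at most half of them.

A short list of differences can relate two long addresses that differ in one or two bits. We therefore turn this verifier into a system of conditions between neighboring points of a cube. To keep a noticeable gap, we first make its queries uniformly distributed, by the method of Beaver and Feigenbaum \cite{BF}.

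\begin{lem}\label{lem-hide}
In time polynomial in $\ell$ one can construct an integer $s$ and circuits $h_0,\dots,h_\ell:\{0,1\}^\ell\to\{0,1\}^s$ with the following property. For every $\pi:\{0,1\}^\ell\to\{0,1\}$ there are $g_0,\dots,g_\ell:\{0,1\}^s\to\{0,1\}$ such that
$$\pi(w)=\bigoplus_{j=0}^{\ell}g_j\bigl(y\oplus h_j(w)\bigr)\quad\text{for all $w$ and $y$.}$$
\end{lem}
\begin{proof}
Let $\mathbb F$ be the smallest field of characteristic two that has distinct nonzero elements $\theta_0,\dots,\theta_\ell$, and identify $\mathbb F^\ell$ additively with $\{0,1\}^s$. Let $\tilde\pi:\mathbb F^\ell\to\mathbb F$ be the multilinear polynomial that extends $\pi$. The polynomial $\theta\mapsto\tilde\pi(w+\theta y)$ has degree at most $\ell$, so interpolation gives constants $c_j$ with $\pi(w)=\sum_jc_j\tilde\pi(w+\theta_jy)$. Choose an additive map $\tau:\mathbb F\to\mathbb F_2$ with $\tau(1)=1$. It suffices to set $h_j(w)=\theta_j^{-1}w$ and $g_j(y)=\tau(c_j\tilde\pi(\theta_jy))$.
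\end{proof}

Let $e_1,\dots,e_n$ be the unit vectors of $\{0,1\}^n$. A \emph{cube system} consists of unknown functions from $\{0,1\}^n$ to $\{0,1\}$ and a list of conditions. A \emph{term} is an expression $x_k$, $f(x)$ or $f(x\oplus e_k)$, where $f$ is an unknown and $k\in[n]$. A \emph{condition} is a satisfiable Boolean relation among at most three terms, in which no unknown occurs twice. Once the functions are chosen, a point $x\in\{0,1\}^n$ is \emph{good} if all the conditions hold at $x$, and \emph{bad} otherwise.

\begin{prop}\label{prop-cube}
Let $\mathcal L\in{}$NEXP. From an input one can compute in polynomial time a cube system and a polynomially bounded integer $W$ with the following properties. If the input is in $\mathcal L$, some choice of the functions makes every point good. If it is not, every choice leaves at least a fraction $1/W$ of the points bad.
\end{prop}
\begin{proof}
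Let $n=r+s$ and write $x=(z,y)$ with $z\in\{0,1\}^r$ and $y\in\{0,1\}^s$. Put $H_{ij}(z)=h_j(Q_i(z))$. The unknowns are $G_j$ and $F_{i,j,k}$, for $i\in[q]$, $0\le j\le\ell$ and $k\in[s]$, and we write $F_{i,j,0}=G_j$. We make three requirements at the point $x$.
\begin{enumerate}
\item[(R1)] $G_j(x)=G_j(x\oplus e_k)$ for all $j$ and all $k\le r$.
\item[(R2)] For all $i,j,k$, the value $F_{i,j,k}(x)$ equals $F_{i,j,k-1}(x\oplus e_{r+k})$ if the $k$th bit of $H_{ij}(z)$ is one, and $F_{i,j,k-1}(x)$ otherwise.
\item[(R3)] $V(z,b_1,\dots,b_q)=1$, where $b_i=\bigoplus_jF_{i,j,s}(x)$.
\end{enumerate}

Suppose that $\pi$ passes every $z$. Take $G_j(z,y)=g_j(y)$ from Lemma \ref{lem-hide}, and define the other functions by (R2). Then $F_{i,j,s}(z,y)=g_j(y\oplus H_{ij}(z))$, so $b_i=\pi(Q_i(z))$ and the requirements hold everywhere.

Suppose now that the input is not in $\mathcal L$, and that the requirements fail at a fraction $\beta$ of the points. Choose $z,z',y$ uniformly and independently. For each pair $(i,j)$ consider the following path of $n$ steps, some of which may be stationary. Start at $(z,y)$. For $k=s,\dots,1$, add the $k$th bit of $H_{ij}(z)$ to coordinate $r+k$. Then replace the bits of $z$ by those of $z'$, one at a time.

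Every point of this path is uniformly distributed. Indeed, its first part is a uniform word that depends only on $(z,z')$, and its second part is $y$ plus a function of $z$. So with probability at least $1-q(\ell+1)n\beta$, the requirements hold at the starting point of every step of every path. In that case (R2) and (R1) give
$$F_{i,j,s}(z,y)=G_j\bigl(z',y\oplus H_{ij}(z)\bigr)\quad\text{for all }i,j.$$
By (R3), the function
$$\pi_{z',y}(w)=\bigoplus_jG_j\bigl(z',y\oplus h_j(w)\bigr)$$
then passes $z$. This function is independent of $z$, so it passes $z$ with probability at most $1/2$. Hence $\beta\ge1/W$ with $W=2q(\ell+1)n$.

It remains to express the requirements by conditions. Their conjunction is computed from the terms by a circuit of polynomial size, in which each gate has one predecessor or two distinct predecessors. Introduce a new unknown for each input and each gate of the circuit. The conditions state that, at $x$, each input has the value of its term, each gate has the value computed from its predecessors, and the output is one. Good points meet the requirements. Conversely, functions that meet them everywhere extend to a choice for which all points are good.
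\end{proof}

\begin{proof}[Proof of Theorem \ref{th-nexp}]
By Proposition \ref{prop-in}, only hardness needs a proof. Take the cube system of Proposition \ref{prop-cube}. By repeating conditions, we may assume that their number $N$ is a power of two and that $N\ge2$. Put $U=N(n+1)W$. We pass from the system to a graph, then to a block constraint, and then to patterns.

\emph{The graph.} A \emph{label} consists of the index of a condition and an assignment of values to its terms that satisfies it. Let $\mathcal A$ be the set of labels, so that $N\le|\mathcal A|\le8N$. The vertices are the pairs $(x,a)\in\{0,1\}^n\times\mathcal A$. If $a$ gives the value $b$ to a term $f(x\oplus e)$, where $e\in\{0,e_1,\dots,e_n\}$, we say that $(x,a)$ \emph{asserts} that $f$ has the value $b$ at the point $x\oplus e$. Two vertices $(x,a)$ and $(x',a')$ are adjacent if $a\ne a'$ and one of the following holds, possibly after exchanging the two vertices:
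\begin{enumerate}
\item[(E1)] $x=x'$, and $a$ and $a'$ have the same index;
\item[(E2)] they assert different values for the same function at the same point;
\item[(E3)] $x'=x\oplus e_k$, and $a$ gives the term $x_k$ a value different from the $k$th bit of $x$.
\end{enumerate}
If all points are good, the true values of the terms give an independent set of size $N2^n$.

Suppose that the input is not in $\mathcal L$, and let $I$ be an independent set of size $N2^n-\Delta$. By (E1), each point $x$ carries at most one vertex of $I$ per condition. Call $x$ \emph{full} if it carries $N$ vertices. At most $\Delta$ points are not full.

The assertions made by $I$ are consistent. For vertices with different labels this follows from (E2). Distinct vertices with the same label never speak of the same function at the same point, since no unknown occurs twice in a condition. Choose functions that agree with all the assertions. Suppose that $x$ and its $n$ neighbors in the cube are full, and let $(x,a)\in I$. Each neighbor carries a label other than $a$, so by (E3) the label $a$ gives its true value to every term $x_k$ that it assigns. Thus $x$ is good. It follows that $(n+1)\Delta\ge2^n/W$, that is,
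\begin{equation}\label{eq-ind}
|I|\le N2^n(1-1/U).
\end{equation}

\emph{The block constraint.} Let $K=n+|\mathcal A|$. Encode $(x,a)$ as the word $x\chi_a\in\{0,1\}^K$, where $\chi_a$ is the indicator vector of $a$. When $a\ne a'$, the difference $x\chi_a-x'\chi_{a'}$ determines $a$, $a'$, $x\oplus x'$, and the bits of $x$ and $x'$ at the positions where they differ. These data determine whether the two vertices are adjacent. For adjacent vertices, $x$ and $x'$ differ in at most two positions. The edges therefore have polynomially many differences, which can be listed in polynomial time. We put all of them in $F$, at position one.

We also add to $F$ polynomially many pairs that forbid the following within the last $|\mathcal A|$ positions: exactly one nonzero symbol in total; two equal nonzero symbols with only zeros (possibly none) between them; and three nonzero symbols with only zeros (possibly none) between them. The differences still allowed on these positions are exactly those of the form $\chi_a-\chi_{a'}$, including zero. In particular, the encoding of an independent set avoids $F$.

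Conversely, let $B\subseteq\{0,1\}^K$ be any set that avoids $F$, and suppose that the input is not in $\mathcal L$. We claim that $|B|$ obeys the bound (\ref{eq-ind}). Read the last $|\mathcal A|$ bits of each word as a subset of $\mathcal A$. Any two distinct subsets that occur differ by the exchange of one element. If only one subset occurs, then $|B|\le2^n$ and the claim holds. Otherwise, write two of them as $Z\cup\{a\}$ and $Z\cup\{a'\}$. Any other one is either $Z\cup\{a''\}$, or $Z\cup\{a,a'\}$ with one element of $Z$ removed. Sets of these two kinds differ in four elements, so only one kind occurs. Complementing every bit of every word of $B$ preserves the set of differences and turns the second kind into the first. We may thus assume that every subset is $Z$ together with one label. Removing $Z$ from all of them again preserves the differences, and turns $B$ into the encoding of an independent set. This proves the claim.

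\emph{The patterns.} Let $A$ be the integer $n+\log N$. We have shown that $\log\alpha(F)\ge A$ if the input is in $\mathcal L$, and $\log\alpha(F)\le A-1/U$ if it is not. Apply Proposition \ref{prop-block} with $2U$ in place of $U$. The resulting set satisfies $P\capa(D)\ge A$ in the first case and $P\capa(D)\le A-1/(2U)$ in the second. The reduction outputs $D$, $c=2UA$ and $k=2UP$.
\end{proof}

\begin{cor}\label{cor-time}
There is a constant $c_0>0$ such that no algorithm approximates $\capa(D)$ within $1/k$, for all $D$ and $k$, in time $O(2^{(M+k)^{c_0}})$. The approximation can be done in time $2^{(M+k)^{O(1)}}$ if and only if EXP${}={}$NEXP.
\end{cor}
\begin{proof}
By the time hierarchy theorem, some language in EXP cannot be decided in time $O(2^n)$ on inputs of length $n$. Theorem \ref{th-nexp} reduces it to instances with $M+3k\le n^b$, for a constant $b$ and all large $n$. The first statement follows with $c_0=1/(2b)$. The second follows from completeness.
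\end{proof}

Since NP${}\ne{}$NEXP, lower bounds on the capacity that are accurate to $1/k$ do not always have certificates that can be checked in polynomial time. This applies, for instance, to a description of an encoder together with a proof that it avoids $D$.

\section{Telling low capacity from high capacity is NP-hard}

\begin{theo}\label{th-gap}
For every fixed $0<\varepsilon<1/2$, it is NP-hard to distinguish sets with $\capa(D)\ge1-\varepsilon$ from sets with $0<\capa(D)\le\varepsilon$.
\end{theo}

Proposition \ref{prop-block} spends almost all of the rate on marking positions, so we cannot use it here. Instead we cut words into short cells and impose a few parity checks on each. The checks depend on the position of the cell and on part of a solution to a hard problem. A nonzero difference in a cell then reveals this information up to a list of bounded size. The main difficulty is that a code may exploit several of the positions in these lists at once. We need three lemmas.

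The \emph{maximal correlation} $\mc(X,Y)$ of two finite random variables is the supremum of $\mathbb E f(X)g(Y)$ over real functions $f(X),g(Y)$ of mean zero and variance at most one. It does not increase when $X$ and $Y$ are processed with separate independent randomness. For two tuples formed from independent pairs, it is the largest of the maximal correlations of the pairs \cite{Witsenhausen}. If $p=\Pr[X\in A]$ and $p'=\Pr[Y\in B]$, the definition gives
\begin{equation}\label{eq-mix}
\bigl|\Pr[X\in A,\,Y\in B]-pp'\bigr|\le\mc(X,Y)\sqrt{pp'}.
\end{equation}

A \emph{$\lambda$-expander} is a regular multigraph whose normalized adjacency matrix has norm at most $\lambda$ on the vectors of sum zero. For every $\lambda>0$ there is a degree $d$ such that $d$-regular $\lambda$-expanders on any number of vertices can be constructed in polynomial time \cite{AB,HLW}.

We also use the hardness of label cover \cite{AS,ALMSS,Raz}. An instance is a bipartite graph with a relation in $[q_0]^2$ on each edge. For every $\eta>0$ there is a $q_0$ for which it is NP-hard to tell whether some labeling of the vertices by $[q_0]$ satisfies all the edges, or every labeling satisfies at most a fraction $\eta$ of them. The next lemma is a form of the concatenation of \cite{Moshkovitz,BSVV}.

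\begin{lem}\label{lem-game}
For all $\lambda,\eta>0$ there is a $q$ such that, given $N\ge2$ and relations $\Pi(x,y)\subseteq[q]^2$ for $x,y\in[N]$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item Yes: some $\ell:[N]\to[q]$ satisfies $(\ell(x),\ell(y))\in\Pi(x,y)$ for all $x,y$.
\item No: there are random variables $X,Y$, each uniform on $[N]$, such that $\mc(X,Y)\le\lambda$ and
$$\Pr[(\ell(X),\ell'(Y))\in\Pi(X,Y)]\le\eta$$
for all $\ell,\ell':[N]\to[q]$.
\end{itemize}
\end{lem}
\begin{proof}
Identify the edges of a label cover instance with the vertex set $[N]$ of a $d$-regular $\lambda$-expander. Say that $x\in[N]$ \emph{sees} the endpoints of the edges that are its neighbors in the expander. With $q=q_0^{2d}$, an element of $[q]$ specifies a labeling of the vertices seen by $x$. Let $\Pi(x,y)$ consist of the pairs of labelings that satisfy every edge whose left endpoint is seen by $x$ and whose right endpoint is seen by $y$. A labeling that satisfies all the edges gives the Yes case.

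Suppose that every labeling satisfies at most a fraction $\eta$ of the edges. Choose a uniform edge $(w,w')$, and then independently a uniform edge $f$ at $w$ and a uniform edge $f'$ at $w'$. Let $X$ and $Y$ be random neighbors of $f$ and $f'$ in the expander. Each of $f,f',X,Y$ is uniform. Given $f$, the variables $X$ and $Y$ are independent, so $\mc(X,Y)\le\mc(X,f)\le\lambda$. Given $\ell$ and $\ell'$, label each left vertex $w$ by sampling $X$ from $w$ as above and reading the label of $w$ in $\ell(X)$. Do the same on the right with $\ell'$. The expected fraction of satisfied edges is at least the probability in the statement, which is therefore at most $\eta$.
\end{proof}

The second lemma attaches two elements of $[N]$ to each cell, in such a way that different shifts of the sequence look independent.

\begin{lem}\label{lem-schedule}
Fix an integer $R\ge1$. In time polynomial in $N\ge2$ one can find $P>R$ and maps $\sigma_0,\sigma_1:\mathbb Z_P\to[N]$ with the following property. If $\Xi\subseteq\mathbb Z_P\times\{0,1\}$ has at most $R$ elements and $u$ is uniform in $\mathbb Z_P$, then $(\sigma_e(u+\varphi))_{(\varphi,e)\in\Xi}$ takes each value in $[N]^\Xi$ with probability between $\frac12N^{-|\Xi|}$ and $2N^{-|\Xi|}$.
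\end{lem}
\begin{proof}
Let $Q=N^2$, and let $P$ be the least prime congruent to $1$ modulo $(4RQ^R)^2$. By Linnik's theorem \cite[Ch.~18]{IK}, $P$ is bounded by a fixed power of this modulus. Let $\chi$ be a multiplicative character of $\mathbb Z_P$ of order $Q$, with $\chi(0)=0$. Identify the $Q$th roots of unity with $[N]^2$, and let $\sigma=(\sigma_0,\sigma_1)$ equal $\chi$ away from zero, with $\sigma(0)$ arbitrary.

Take $k\le R$ distinct residues $\varphi_i$ and any $Q$th roots of unity $\zeta_i$. The number of $u$ with $\sigma(u+\varphi_i)=\zeta_i$ for all $i$ differs by at most $k$ from
$$Q^{-k}\sum_u\prod_{i=1}^k\Bigl(1+\sum_{j=1}^{Q-1}\bar\zeta_i^{\,j}\chi(u+\varphi_i)^j\Bigr).$$
Expand the product. The constant term contributes $PQ^{-k}$. Each of the other $Q^k-1$ terms is, up to a factor of modulus $Q^{-k}$, a sum $\sum_u\chi(f(u))$, where $f$ is monic, has at most $k$ distinct roots, and is not a $Q$th power. By Weil's bound \cite[Theorem 5.41]{LN}, such a sum has modulus at most $(k-1)\sqrt P$. The total error is at most $2R\sqrt P\le\frac12PQ^{-R}$. The lemma follows by summing over the values of the components not indexed by $\Xi$.
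\end{proof}

The third lemma provides the parity checks. Suppose that we have $c\times b$ matrices $H_\omega$ over $\mathbb F_2$, indexed by a set $\Omega$. We apply them to words over $\{-,0,+\}$ after reduction modulo two. A \emph{tail} is a word $x\in\{-,0,+\}^b$ with $x_b\ne0$, and a \emph{head} is a word $y\in\{-,0,+\}^b$ with $y_1\ne0$. An index $\omega$ \emph{explains the tail} $x$ if $H_\omega$ annihilates $x_{j+1}\cdots x_b0^j$ for some $0\le j<b$. It \emph{explains the head} $y$ if $H_\omega$ annihilates $0^jy_1\cdots y_{b-j}$ for some $0\le j<b$.

\begin{lem}\label{lem-cells}
Fix an integer $\kappa\ge2$ and put $r=3\kappa$. In time polynomial in $|\Omega|\ge2$ one can find $c=O(\log|\Omega|)$ and matrices $H_\omega$, with $b=\kappa c$, such that every head and every tail has at most $r$ explanations.
\end{lem}
\begin{proof}
Let $c$ be the least positive integer with $2^{c/2}\ge\kappa c|\Omega|$. A \emph{configuration} consists of a head or a tail modulo two, $r$ distinct indices $\omega$, and a shift $j$ for each index. Call it bad if each of the $r$ matrices annihilates the corresponding shifted word. These words are nonzero, so for independent uniform matrices a configuration is bad with probability $2^{-cr}$. The expected number of bad configurations is at most
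$$2^b\,(b|\Omega|)^r\,2^{-cr}\le2^{\kappa c-3\kappa c/2}<1.$$
There are polynomially many configurations. When some entries of the matrices have been fixed, the conditional probability that a configuration is bad can be computed by Gaussian elimination. Fixing the entries one at a time without increasing the conditional expectation, we reach matrices with no bad configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-gap}]
Choose integers $\kappa\ge1/\varepsilon$ and $J$ with $(J+1)2^{-J}\le\varepsilon/2$. Put $r=3\kappa$, $\gamma=\varepsilon/4$ and
$$\lambda=\frac{\gamma^2}{100r},\qquad R=\Bigl\lceil\frac{2r}{\lambda}\Bigr\rceil,\qquad\eta=\frac{\gamma^2}{10Rr^2}.$$
These constants depend only on $\varepsilon$. Take an instance of the problem in Lemma \ref{lem-game}, and take $P,\sigma_0,\sigma_1$ from Lemma \ref{lem-schedule}. Apply Lemma \ref{lem-cells} to $\Omega=\mathbb Z_P\times[q]^2$, whose elements we write as $(i,a)$ with $a=(a_0,a_1)$. Let $L=Pb$.

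Consider the words $x\,0^{\Delta-1}\,y$, where $x$ is a tail, $y$ is a head and $b\le\Delta\le2^JL$. Call such a word \emph{legal} if there are an explanation $(i,a)$ of $x$, an explanation $(j,a')$ of $y$, and $e\in\{0,1\}$ such that
\begin{equation}\label{eq-legal}
\begin{gathered}
j\equiv i+\lfloor\Delta/b\rfloor+e\pmod P,\\
(a_e,a'_e)\in\Pi(\sigma_e(i),\sigma_e(j)).
\end{gathered}
\end{equation}
Let $D$ consist of those that are not legal. Since $b=O(\log N)$, this set can be listed in polynomial time. Every pattern has at least two nonzero symbols, which implies $\capa(D)>0$ by \cite[Corollary 3]{BJP}.

\emph{The Yes case.} For $i\in\mathbb Z_P$ put $\omega_i=(i,(\ell(\sigma_0(i)),\ell(\sigma_1(i))))$. Consider the words made of $h$ cells of $b$ bits, in which cell number $i$ lies in the kernel of $H_{\omega_i}$, with $i$ read modulo $P$. There are at least $2^{h(b-c)}$ of them.

Suppose that a difference of two such words contains $x\,0^{\Delta-1}\,y$ as above, with the last symbol of $x$ in cell $i$ and the first symbol of $y$ in cell $j$. Then $j-i=\lfloor\Delta/b\rfloor+e\ge1$ for some $e\in\{0,1\}$. Cell $i$ of the difference is a nonempty suffix of $x$ followed by zeros, and $H_{\omega_i}$ annihilates it. So $\omega_i$ explains $x$, and likewise $\omega_j$ explains $y$. By the choice of $\ell$, (\ref{eq-legal}) holds. These codes thus avoid $D$, and $\capa(D)\ge1-1/\kappa\ge1-\varepsilon$.

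\emph{The No case.} We show that
\begin{equation}\label{eq-double}
\delta_{2n}\le2^{2\gamma n+1}\delta_n\quad\text{for }n=L,2L,4L,\dots,2^{J-1}L.
\end{equation}
This gives $\log\delta_{2^JL}\le L+2\gamma2^JL+J$, and hence by (\ref{eq-bjp})
$$\capa(D)\le2\gamma+(J+1)2^{-J}\le\varepsilon.$$

Suppose that (\ref{eq-double}) fails for some $n$. Apply Proposition \ref{prop-branch} to an optimal code of length $2n$, with $g=2\gamma n$. Delete from $S$ and $T$ the first $b$ and the last $b$ positions of each half. As $P>R\ge2/\gamma$, at least $\gamma n$ positions remain in each set. Attach to $s\in S$ the tail formed by the last $b$ symbols of $x_s$, and to $t\in T$ the head formed by the first $b$ symbols of $y_t$. For all $s\in S$ and $t\in T$, this tail and this head form a legal word with $\Delta=t-s$.

Each half is a disjoint union of arithmetic progressions with $P$ terms and step $b$. So there are $s_0,t_0$ and sets $U,V\subseteq\{0,\dots,P-1\}$, each of size at least $\gamma P$, such that $s_0+bU\subseteq S$ and $t_0+bV\subseteq T$. We identify $\{0,\dots,P-1\}$ with $\mathbb Z_P$, and speak of the tail of $u\in U$ and the head of $v\in V$. For this pair, $\lfloor\Delta/b\rfloor=k+v-u$, where $k=\lfloor(t_0-s_0)/b\rfloor$.

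For $\xi=(\varphi,e)\in\mathbb Z_P\times\{0,1\}$ define
$$p_\xi(u)=\sigma_e(u+\varphi),\qquad p'_\xi(v)=\sigma_e(v+\varphi+k+e).$$
Let $\Lambda_\xi(u)$ be the set of values $a_e$ over all explanations of the tail of $u$ of the form $(u+\varphi,a)$. Let $\Lambda'_\xi(v)$ be the set of values $a'_e$ over all explanations of the head of $v$ of the form $(v+\varphi+k+e,a')$. For $u\notin U$ and $v\notin V$ these lists are empty. Every list has at most $r$ elements, and for a given $u$ or $v$ at most $2r$ lists are nonempty. Say that $\xi$ \emph{covers} $(u,v)$ if $\Lambda_\xi(u)\times\Lambda'_\xi(v)$ meets $\Pi(p_\xi(u),p'_\xi(v))$. By (\ref{eq-legal}), every pair in $U\times V$ is covered by some $\xi$. We construct a random pair that is more likely to lie in $U\times V$ than to be covered.

Let $A_\xi=\{u:\Lambda_\xi(u)\ne\emptyset\}$ and $B_\xi=\{v:\Lambda'_\xi(v)\ne\emptyset\}$, and let $\Xi$ be the set of $\xi$ with $|A_\xi|>\lambda P$. Since $\sum_\xi|A_\xi|\le2rP$, we have $|\Xi|\le R$. Draw independent copies $(X_\xi,Y_\xi)$, $\xi\in\Xi$, of the pair in Lemma \ref{lem-game}. Then, with separate randomness, choose $u$ uniformly subject to $p_\xi(u)=X_\xi$ for all $\xi\in\Xi$, and $v$ uniformly subject to $p'_\xi(v)=Y_\xi$ for all $\xi\in\Xi$.

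Lemma \ref{lem-schedule} applies to both choices, because the map $(\varphi,e)\mapsto(\varphi+k+e,e)$ is injective. It shows that the choices are possible, and that $u$ and $v$ each take every value with probability between $1/(2P)$ and $2/P$. Moreover $\mc(u,v)\le\lambda$. By (\ref{eq-mix}),
\begin{equation}\label{eq-low}
\Pr[(u,v)\in U\times V]\ge\gamma^2/4-\lambda.
\end{equation}

Put $\mu_\xi=\Pr[u\in A_\xi]$ and $\nu_\xi=\Pr[v\in B_\xi]$. Each of these two families has sum at most $2r$, and $\mu_\xi\le2\lambda$ for $\xi\notin\Xi$. By (\ref{eq-mix}) and the Cauchy--Schwarz inequality, the probability that some $\xi\notin\Xi$ covers $(u,v)$ is at most
$$\sum_{\xi\notin\Xi}\bigl(\mu_\xi\nu_\xi+\lambda\sqrt{\mu_\xi\nu_\xi}\bigr)\le4r\lambda+2r\lambda=6r\lambda.$$

Now fix $\xi\in\Xi$ and define two random labelings of $[N]$, with the pairs $(X_{\xi'},Y_{\xi'})$, $\xi'\ne\xi$, as shared randomness. Given $X_\xi$, the first samples $u$ and returns a uniform element of $\Lambda_\xi(u)$. Given $Y_\xi$, the second samples $v$ and returns a uniform element of $\Lambda'_\xi(v)$. If a list is empty the answer is arbitrary. When $\xi$ covers $(u,v)$, the answers lie in $\Pi(X_\xi,Y_\xi)$ with probability at least $r^{-2}$. Fixing all the randomness other than $(X_\xi,Y_\xi)$ turns these procedures into maps from $[N]$ to $[q]$, which succeed with probability at most $\eta$. So $\xi$ covers $(u,v)$ with probability at most $r^2\eta$.

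Comparing these estimates with (\ref{eq-low}), we obtain
$$\frac{\gamma^2}{4}\le\lambda+6r\lambda+Rr^2\eta\le\frac{17}{100}\gamma^2.$$
This contradiction proves (\ref{eq-double}).
\end{proof}

\begin{cor}
Unless P${}={}$NP, there is no $c<1/2$ for which a polynomial time algorithm approximates the capacity with additive error at most $c$.
\end{cor}
\begin{proof}
Apply Theorem \ref{th-gap} with $\varepsilon<1/2-c$.
\end{proof}

\section{Approximation within a polynomial factor is NP-hard}

A positive capacity is at least $1/(2M+m)$, and positivity can be tested in polynomial time \cite{BJP}. This gives the capacity within a factor $O(M)$. Only the exponent of $M$ can be improved.

\begin{theo}\label{th-ratio}
There is a constant $c_1>0$ such that, unless P${}={}$NP, no polynomial time algorithm approximates $\capa(D)$ within a factor $M^{c_1}$.
\end{theo}
\begin{proof}
By the PCP theorem \cite{AS,ALMSS}, there is a rational $0<\beta<1/2$ for which it is NP-hard to tell whether a 3CNF formula is satisfiable, or every assignment satisfies at most a fraction $1-2\beta$ of its $N$ clauses. Place a $d$-regular $(\beta/2)$-expander on the clauses, and consider its $W=Nd^h$ walks of $h=\lceil\log N\rceil$ steps. With $\theta=1-\beta/2$, a set of at most $(1-\beta)N$ clauses contains at most $\theta^hW$ of these walks \cite[Theorem 3.6]{HLW}. Let $J$ be the largest integer with $2^J\theta^h\le1$.

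A \emph{row} has one position for each pair formed by a walk and an assignment to the variables of its clauses that satisfies these clauses. The positions of one walk are consecutive and form a \emph{cell}. A row has polynomial length. We may assume that no cell is empty, since otherwise we know that the formula is unsatisfiable. For $0\le j\le J$, define a block constraint $F_j$ on $2^j$ consecutive rows as follows. Whenever the assignments of two positions $s<t$ disagree on a variable, forbid at position $s$ the four words $a\,0^{t-s-1}\,a'$ with $a,a'\in\{+,-\}$. Write $\alpha_j=\alpha(F_j)$.

A satisfying assignment selects one position in each cell, and the set of all words supported on the selected positions avoids $F_J$. In this case $\log\alpha_J\ge2^JW$.

Consider the other case. Two positions of one cell always disagree, so a difference in a set that avoids $F_j$ has at most one nonzero symbol per cell. It follows that a word of such a set has at most one forward branching position per cell, because the witnesses of two such positions would differ from each other at both. The same holds for backward branching positions. By Proposition \ref{prop-branch}(i), $\alpha_0\le2^W$.

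Suppose that $\alpha_{j+1}>2^{g+1}\alpha_j$ with $g=2^j\theta^hW$, and take $S$ and $T$ from Proposition \ref{prop-branch}. Some row contains more than $\theta^hW$ positions of $S$. They belong to distinct walks, which together visit more than $(1-\beta)N$ clauses. The same holds for $T$, so more than $(1-2\beta)N$ clauses are visited from both sets. By Proposition \ref{prop-branch}(iii), every assignment from $S$ agrees with every assignment from $T$. A variable that occurs on both sides therefore receives a single value, and these values satisfy all the clauses visited from both sets. This is a contradiction. Hence
$$\log\alpha_J\le W+2^J\theta^hW+J\le2W+J.$$

Apply Proposition \ref{prop-block} to $F_J$ with $U=1$. For large $N$, the quantity $P\capa(D)$ is at least $2^JW$ in the first case and at most $3W$ in the second. The ratio is at least $N^{\log(1/\theta)}/6$, while $M\le N^{O(1)}$. If $c_1$ is small enough, the ratio exceeds $M^{2c_1}$ for large $N$, and an approximation within a factor $M^{c_1}$ separates the two cases.
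\end{proof}

\section{Conclusion}

The exponential size of the matrices $\Sigma(D)$ left room for the hope that another description of the capacity would lead to a fast algorithm. Theorem \ref{th-nexp} shows that there is no such description. Theorems \ref{th-gap} and \ref{th-ratio} show that, unless P${}={}$NP, the polynomial time test of positivity cannot be refined even to a rough estimate. Two questions are not settled here. The first is the exact complexity at fixed accuracy, which we have only placed between NP-hardness and membership in NEXP. The second concerns sets with a bounded number of patterns, and in particular a single pattern, since all our reductions use polynomially many.

\end{document}
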